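# Operator-norm estimates over exponentially long times for finite elastic periodically heterogeneous rods and frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional linear elastodynamics of a finite thin rod, or of a frame made of such rods, whose thickness and material period are of order $\varepsilon$. For each order $n$ we construct a one-dimensional model with a positive conserved energy. It consists of four differential equations with constant coefficients on each rod, coupled by local conditions at the ends and junctions. At squared frequency $\varepsilon^{-2}\lambda$, with $\lambda$ below a fixed threshold, it reproduces the eigenvalues with relative error $(C\lambda)^n+\mathrm e^{-c/\varepsilon}$. It reproduces the wave propagator, in operator norm, with the same error per oscillation. The constants do not depend on $n\le c_0/\varepsilon$. Every algebraic time scale is therefore covered by a model of fixed order, and models of order comparable to $1/\varepsilon$ are exponentially accurate for exponentially long times.

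## 1 Introduction

We consider the vibrations of a thin elastic rod of finite length whose material is periodic along its axis, and more generally of frames assembled from such rods. The thickness and the period are both of order $\varepsilon$ relative to the length. We ask whether the three-dimensional motion can be described for long times, uniformly in the data, by a one-dimensional problem with constant coefficients and local end conditions. We show that it can, to every order in $\varepsilon$.

Our starting point is the work of Cherednichenko, Velčić and Žubrinić [10], who obtained norm-resolvent asymptotics for an infinite periodic rod, following the analysis of plates in [9]. They identify as the next goal a quantitative theory of time evolution on finite and infinite domains, on different time scales and with higher-order dispersive terms. They also observe that the available eigenvalue estimates for finite thin bodies [14] deteriorate at higher frequencies, and that the complete expansions of [25] are not uniform in the loads.

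For periodic media without boundary, time evolution is well understood. Operator estimates for hyperbolic equations go back to Birman and Suslina [6]; see also [16, 8]. Long-time dispersion was discovered in [26] and analysed in [15, 2]. Arbitrary algebraic time scales were reached in [5, 3, 1], and Duerinckx, Gloria and Ruf [17] proved error bounds that are geometric in the order. Higher-order resolvent estimates for elasticity in the whole space are given in [22].

On a finite rod, a wave is reflected many times before dispersion becomes visible. Boundary layers generally shift the eigenfrequencies by a relative amount of order $\varepsilon$ (compare [27]), which destroys the phase after about $1/\varepsilon$ oscillations. A dispersive equation therefore needs end conditions of matching accuracy. These must also preserve the positivity of the energy, since otherwise the model has exponentially growing solutions.

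The results we know on this problem are of low order. Second-order boundary and interface conditions for scalar one-dimensional media are derived in [12, 13], and improved junction conditions for acoustic slots in [19]. Positivity of higher-order bulk energies is studied in [29, 11]. For the Laplacian on thin graph-like manifolds with cylindrical edges, Grieser [18] describes the eigenvalues up to exponentially small errors in terms of scattering data. That description does not provide a local evolution problem.

We construct local, energy-conserving models of all orders for finite elastic frames. The coefficients of the frame need only be measurable, no material symmetry is assumed, and the junctions are general Lipschitz bodies. To our knowledge the results are new even for one homogeneous isotropic rod with clamped ends.

Section 2 defines the models and states the results. Section 3 constructs the Bloch waves and boundary layers, and Section 4 uses them to describe all low-frequency modes of the frame. Section 5 studies the homogenised forms. Section 6 completes the proofs.

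Throughout, $C$ and $c$ are positive constants independent of $\varepsilon$ and $n$. We write $D=-\mathrm i\,d/dy$. For a power series $h(\chi)=\sum h_j\chi^j$ we set $h(D)=\sum h_jD^j$. For a Hermitian form $Q$ we abbreviate $Q(v,v)$ to $Q(v)$. Domains are connected.

## 2 Setting and main results

### 2.1 Elastic heterogeneous frames

We magnify the structure by the factor $L=1/\varepsilon$, so that the period equals one and the rods are long. Fix a finite catalogue of rod types and junction types.

A *rod type* is a cylinder $\omega\times\mathbb R$, with axial variable $y$ and bounded Lipschitz cross-section $\omega\subset\mathbb R^2$. It carries an elasticity tensor $\mathbb A$ and a density $\rho$ that are $1$-periodic in $y$. They may also depend on the transverse variables. A set $\omega\times(s,s+1)$ is called a *cell*.

A *junction type* is a bounded Lipschitz domain in $\mathbb R^3$ with disjoint flat faces, to which rods of prescribed types are attached. A further part of its boundary, either empty or of positive area, is clamped. We assume that its *core*, the union of the junction with the first cell of each attached rod, is a Lipschitz domain.

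In all rods and junctions, $\mathbb A$ and $\rho$ are real and measurable, $\mathbb A_{ijkl}=\mathbb A_{jikl}=\mathbb A_{klij}$, and
$$\nu|\xi|^2\le \mathbb A\xi:\xi\le\nu^{-1}|\xi|^2\quad(\xi=\xi^\top),\qquad \nu\le\rho\le\nu^{-1}.$$

A *frame* $\Omega$ is a connected union of non-overlapping rods $\omega_e\times I_e$ and junctions $G_p$, placed in $\mathbb R^3$ by rigid motions. Each rod has a junction at both ends. The intervals $I_e$ need not contain a whole number of periods. We assume that the clamped set $\Gamma\subset\partial\Omega$ is non-empty and that
$$|I_e|\ge L\quad\text{for all }e,\qquad \ell:=\sum_e|I_e|\le \mathrm e^{c_0L}, \tag{2.1}$$
where $c_0$ is a small constant. This includes a cantilever, a rod clamped at both ends, and a lattice with a very large number of beams.

Set
$$M(u,u')=\int_\Omega\rho\,u\cdot\overline{u'},\qquad E(u,u')=\int_\Omega\mathbb A\operatorname{sym}\nabla u:\overline{\operatorname{sym}\nabla u'}.$$
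Let $H$ be $L^2(\Omega;\mathbb C^3)$ with inner product $M$. Let $\mathcal A$ be the self-adjoint operator in $H$ defined by $E$ on the $H^1$ fields vanishing on $\Gamma$. Its eigenvalues are $0<\lambda_1\le\lambda_2\le\cdots$, and $H_\mu$ denotes its spectral subspace for $[0,\mu]$. The elasticity operator of the thin frame $\varepsilon\Omega$ is unitarily equivalent to $\varepsilon^{-2}\mathcal A$.

### 2.2 Homogenised operators

The models are built from two families that are holomorphic near $\chi=0$. Both are constructed in Section 3.

The first is the family of acoustic Bloch waves of a rod. For $\xi\in\mathbb C^4$, the field $\Phi(\chi)\xi$ is periodic, and on the infinite cylinder
$$\mathcal A\big(\mathrm e^{\mathrm i\chi y}\Phi(\chi)\xi\big)=\mathrm e^{\mathrm i\chi y}\Phi(\chi)a(\chi)\xi .$$
The eigenvalues of the $4\times4$ matrix $a(\chi)$ are the four lowest dispersion branches, which are the subject of [10].

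The second is a family of boundary layers. The *star* $\Omega_p$ is $G_p$ with its incident rods prolonged to half-cylinders, regarded as disjoint. Let $d$ be the axial distance from $G_p$, with $d=0$ on $G_p$. The family $Z_p(\chi)$ maps a collection of vectors in $\mathbb C^4$, one for each incident rod, to an exponentially decaying field on $\Omega_p$.

Fix $n\ge1$ and put
$$m=4n+4,\qquad \mathfrak h=\bigoplus_eH^{3m}(I_e;\mathbb C^4).$$
Let $\Phi^m$ and $Z_p^m$ be the Taylor polynomials of degree $m-1$ of these families. For $v\in\mathfrak h$, let $v(p)$ be the collection of end values of $v$ at the junction $p$. Let $\tau_pv$ be the collection of its Taylor polynomials of degree $m-1$ at these ends.

Put $\eta=\min(d,1)$, where on the frame $d$ refers to the nearest junction. Let $\zeta_p$ equal $1$ up to axial distance $L/3$ from $G_p$, and decrease linearly to $0$ over the next cell. The reconstruction operators on the frame and on a star are
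$$Tv=\eta\,\Phi^m(D)v+\sum_p\zeta_p\,Z^m_p(D)v(p),\qquad T_pv=\eta\,\Phi^m(D)v+Z^m_p(D)v(p). \tag{2.2}$$

Let $Q$ stand for either $M$ or $E$. Integrating the density of $Q(\Phi^m(D)v,\Phi^m(D)w)$ over a cross-section gives
$$q[v,w](y)=\sum_{j,k=0}^mq_{jk}(y)\,v^{(j)}(y)\cdot\overline{w^{(k)}(y)},$$
with periodic matrices $q_{jk}$. Let $\bar q[v,w]$ be the same expression with each $q_{jk}$ replaced by its mean.

For collections $v,w$ of polynomials of degree less than $m$, define the *junction form*
$$Q_p(v,w)=\lim_{s\downarrow0}\Big\{Q^s(T_pv,T_pw)-\sum_{e\sim p}\int \mathrm e^{-sd}\,\bar q[v,w]\,dy\Big\}. \tag{2.3}$$
Here $Q^s$ is the integral defining $Q$, taken over $\Omega_p$ with the weight $\mathrm e^{-sd}$. The other integrals are over the incident half-lines. The limit exists by Lemma 5.1. It measures the excess inertia or stiffness of the junction, and need not be positive.

Now set
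$$Q^{\rm hom}(v,w)=\sum_e\int_{I_e}\bar q[v,w]\,dy+\sum_pQ_p(\tau_pv,\tau_pw),$$
$$P(v,w)=K^{2m}\sum_{j=m}^{3m}\sum_e\int_{I_e}v^{(j)}\cdot\overline{w^{(j)}}\,dy,$$
where $K$ is a large constant. The inertia and stiffness forms of the model are
$$\mathfrak m=M^{\rm hom}+P,\qquad \mathfrak a=E^{\rm hom}+P.$$
The model for $\ddot u+\mathcal Au=f$ is
$$\mathfrak m(\ddot v,w)+\mathfrak a(v,w)=M(f,Tw)\qquad\text{for all }w\in\mathfrak h. \tag{2.4}$$

On each rod, (2.4) is a system of four differential equations with constant coefficients. Its natural boundary conditions couple finitely many derivatives at each junction. For $f=0$ it conserves $\mathfrak m(\dot v)+\mathfrak a(v)$.

The coefficients do not involve $\varepsilon$. Those on a rod depend only on its type. Those at a junction depend only on the star, which includes the positions of the end faces within the period.

### 2.3 Main results

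There are positive constants $K,c_0,\varepsilon_0,\Lambda_0,c,C$, depending only on the catalogue and $\nu$, such that the following two theorems hold for all $\varepsilon\le\varepsilon_0$, all frames satisfying (2.1), and all $1\le n\le c_0/\varepsilon$.

**Theorem 2.1 (Positivity and eigenvalues).** *The form $\mathfrak m$ is an inner product on $\mathfrak h$ equivalent to the Sobolev one. The operator $\mathcal B$ defined by $\mathfrak m(\mathcal Bv,w)=\mathfrak a(v,w)$ is bounded, self-adjoint and positive definite.*

*Its spectrum in $[0,2\Lambda_0]$ consists of finitely many eigenvalues $\mu_1\le\mu_2\le\cdots$, counted with multiplicity. Whenever $\lambda_k\le\Lambda_0$, the eigenvalue $\mu_k$ exists and*
$$|\mu_k-\lambda_k|\le\lambda_k\big((C\lambda_k)^n+\mathrm e^{-c/\varepsilon}\big). \tag{2.5}$$

Let $T^*:H\to\mathfrak h$ be the adjoint of $T$ with respect to $M$ and $\mathfrak m$. Then (2.4) reads $\ddot v+\mathcal Bv=T^*f$. Thus $T^*$ plays the role of the force-and-momentum operator of [10].

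**Theorem 2.2 (Operator-norm estimate for the evolution).** *Let $\psi\in C^2(\mathbb R)$ be supported in $[-1,1]$, and let $0<\kappa\le\sqrt{\Lambda_0}$. For all $t\in\mathbb R$,*
$$\Big\|\mathrm e^{\mathrm it\sqrt{\mathcal A}}\,\psi\big(\sqrt{\mathcal A}/\kappa\big)-T\,\mathrm e^{\mathrm it\sqrt{\mathcal B}}\,\psi\big(\sqrt{\mathcal B}/\kappa\big)T^*\Big\|_{L^2(\Omega)\to H^1(\Omega)}\le C\|\psi\|_{C^2}(1+\kappa|t|)\big((C\kappa^2)^n+\mathrm e^{-c/\varepsilon}\big). \tag{2.6}$$

The frequency $\kappa$ need not tend to zero with $\varepsilon$. The estimate covers wavelengths down to a fixed multiple of the thickness.

**Corollary 2.3 (Exponentially long times).** *Take $n=\lfloor c_0/\varepsilon\rfloor$. There is $c'>0$ such that, for small $\varepsilon$,*
$$|\mu_k/\lambda_k-1|\le\mathrm e^{-c'/\varepsilon}\qquad\text{for all }k\le c'/\varepsilon.$$
*Moreover, the left side of (2.6) is at most $\mathrm e^{-c'/\varepsilon}\|\psi\|_{C^2}$ for all $\kappa\le c'$ and $|t|\le\mathrm e^{c'/\varepsilon}$.*

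In [10], the time scale is selected by multiplying the operator of the thin rod by $\varepsilon^{-\gamma}$, with $\gamma>-2$. The values $\gamma=0$ and $\gamma=2$ correspond to stretching and bending. Accordingly, put $\mathcal A^{(\gamma)}=\varepsilon^{-\gamma-2}\mathcal A$ and $\mathcal B^{(\gamma)}=\varepsilon^{-\gamma-2}\mathcal B$.

**Corollary 2.4 (All algebraic time scales).** *Fix $n\ge1$ and $\gamma>-2$. Let $\psi\in C^2(\mathbb R)$ satisfy $|\psi^{(k)}(s)|\le(1+|s|)^{-2n-2-k}$ for $k=0,1,2$. For small $\varepsilon$ and all $t$,*
$$\Big\|\mathrm e^{\mathrm it\sqrt{\mathcal A^{(\gamma)}}}\psi\big(\sqrt{\mathcal A^{(\gamma)}}\big)-T\mathrm e^{\mathrm it\sqrt{\mathcal B^{(\gamma)}}}\psi\big(\sqrt{\mathcal B^{(\gamma)}}\big)T^*\Big\|_{L^2\to L^2}\le C_{n,\gamma}(1+|t|)\,\varepsilon^{n(\gamma+2)}.$$

**Remark 2.1.** Suppose the frame is at rest and receives a pulse, so that $\ddot u+\mathcal A^{(\gamma)}u=g(t)f$ with $g\in C_c^\infty(\mathbb R)$. Let $v$ solve $\ddot v+\mathcal B^{(\gamma)}v=g(t)T^*f$, also from rest. After the pulse, Duhamel's formula expresses the velocities through the operators of Corollary 2.4, with $\psi$ given by the Fourier transform of $g$. Hence
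$$\|\dot u(t)-T\dot v(t)\|_{L^2}\le C_{n,\gamma,g}(1+|t|)\,\varepsilon^{n(\gamma+2)}\|f\|_{L^2}.$$
No spatial regularity of $f$ is required.

For an infinite rod we define the model on $H^{3m}(\mathbb R;\mathbb C^4)$, with no junction forms and with $T=\Phi^m(D)$.

**Corollary 2.5 (Infinite rod).** *For an infinite rod, (2.6) holds in the $L^2\to L^2$ norm for every $n\ge1$, without the term $\mathrm e^{-c/\varepsilon}$.*

We have not minimised the differential order of the models, and we do not claim that the exponential time scale is optimal.

### 2.4 Methodology and the relationship with existing literature

Several ingredients are classical. Splitting a solution on a periodic cylinder into Floquet waves and decaying layers belongs to the theory in [21, 24]. For Saint-Venant's problem it is related to Mielke's reduction [23]. Taylor expansions of Bloch waves with geometric bounds are used in [17], and polynomial approximation with controlled dependence on the degree is central to [4]. Averaging the energy of a truncated two-scale ansatz is the variational method of Smyshlyaev and Cherednichenko [28]. Stabilisation by high derivatives in the whole space appears in [5].

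The new difficulty is to keep both forms positive after the indefinite junction terms are added, uniformly in the order. We proceed in three steps.

- The forms $Q^{\rm hom}(v)$ and $Q(Tv)$ differ essentially only by terms containing a derivative of order at least $m$. Also, $v$ can be recovered from $Tv$ up to such derivatives. Both estimates lose only a factor $C^m$, so a single value of $K$ works for all $n$.
- The one-dimensional amplitudes of the true modes satisfy the model, including all its junction conditions, to high accuracy.
- The model has no other low modes. Positivity of $\mathfrak a$ then follows by comparison with $\mathcal A$.

## 3 Auxiliary results and a priori estimates

We also use $\mathcal A$ for the weak elasticity operator on a cylinder or a star. Fields are identified with antilinear functionals through $M$. For a real Lipschitz function $\theta$ of the axial variable, put
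$$\langle[\mathcal A,\theta]u,\varphi\rangle=E(\theta u,\varphi)-E(u,\theta\varphi).$$
This expression involves only the region where $\theta'\ne0$.

We use two conventions. First, since $c_0$ is small and $L$ is large, factors $C^m$ and fixed powers of $\ell$ can be absorbed into $\mathrm e^{-cL}$ by decreasing $c$. Second, estimates at a junction that involve only the incident rods are summed over the junctions by the Cauchy–Schwarz inequality.

### 3.1 Korn-type inequalities

A *block* is a cell or a core.

**Lemma 3.1.** *Let $B_0,\dots,B_k$ be blocks such that consecutive ones overlap in a piece of rod of length at least $1/2$. Then*
$$\|u\|_{H^1(B_k)}\le C(k+1)\Big(\|u\|_{H^1(B_0)}+\sum_{j=0}^k\|\operatorname{sym}\nabla u\|_{L^2(B_j)}\Big). \tag{3.1}$$
*Moreover, $\|u\|_{H^1(\Omega)}^2\le C(E(u)+M(u))$ and $\lambda_1\ge c\ell^{-4}$. For $\mu\le c$ one has $\dim H_\mu\le C\ell$.*

*Proof.* Korn's inequality on $B_j$ gives an infinitesimal rigid motion $R_j$ with
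$$\|u-R_j\|_{H^1(B_j)}\le C\|\operatorname{sym}\nabla u\|_{L^2(B_j)}.$$
This bounds $R_{j+1}-R_j$ on the overlap. Rigid motions grow at most linearly, so summation gives (3.1).

Cover $\Omega$ by at most $C\ell$ blocks with bounded overlap. Summing Korn's inequalities gives the second assertion. On a clamped core, $\|u\|_{H^1}\le C\|\operatorname{sym}\nabla u\|_{L^2}$. Starting the chains there gives $M(u)\le C\ell^4E(u)$.

Finally, $M(u)\le CE(u)$ if $u$ is orthogonal to the rigid motions on every block of the cover. These are at most $C\ell$ conditions, so the min–max principle gives the last assertion. ∎

### 3.2 Gelfand transform and spectral estimates

Fix a rod type. Let $H^1_\#$ be the space of periodic $H^1$ fields on $\omega\times(0,1)$. For $\chi\in\mathbb C$ define $\mathcal A_\chi:H^1_\#\to(H^1_\#)^*$ by
$$\langle\mathcal A_\chi u,\varphi\rangle=\int_{\omega\times(0,1)}\mathbb A\operatorname{sym}\nabla(\mathrm e^{\mathrm i\chi y}u):\overline{\operatorname{sym}\nabla(\mathrm e^{\mathrm i\bar\chi y}\varphi)}.$$
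The kernel of $\mathcal A_0$ is spanned by the three translations and the rotation about the axis. We use the quasiperiodic Korn inequality of [10, Proposition 3.3]:
$$\|u\|_{L^2}\le C\chi^{-2}\|\operatorname{sym}\nabla(\mathrm e^{\mathrm i\chi y}u)\|_{L^2},\qquad u\in H^1_\#,\quad\chi\in[-\pi,\pi]\setminus\{0\}. \tag{3.2}$$

**Lemma 3.2.** *There are $\beta\in(0,1)$ and holomorphic functions $\Phi(\chi):\mathbb C^4\to H^1_\#$ and $a(\chi),b(\chi)\in\mathbb C^{4\times4}$ on $|\chi|<3\beta$ such that, with $\Phi^\sharp(\chi)=\Phi(\bar\chi)^*$,*
$$\Phi^\sharp\Phi=I,\quad\mathcal A_\chi\Phi=\Phi a,\quad\Phi^\sharp\mathcal A_\chi=a\Phi^\sharp,\quad a(0)=0,\quad ab=ba=\chi^4I. \tag{3.3}$$
*For each $r\in(0,\beta)$ and all sufficiently small $\lambda\ge0$, the operator $\mathcal A_\chi-\lambda$ has a uniformly bounded inverse on*
$$\{|\operatorname{Re}\chi|\le\pi,\ |\operatorname{Im}\chi|\le2\beta,\ |\chi|\ge r\}.$$
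*Moreover, $(\mathcal A_\chi-\lambda)^{-1}-\Phi(a-\lambda)^{-1}\Phi^\sharp$ extends holomorphically to $|\chi|<3\beta$.*

*Proof.* The operators $\mathcal A_\chi$ form a self-adjoint holomorphic family of type (B). By [20, Chapter VII, §§1, 3, 4], the total eigenspace issuing from $\ker\mathcal A_0$ has a holomorphic basis that is orthonormal for real $\chi$. This gives $\Phi$, $a$ and the first four identities. Holomorphy with values in $H^1_\#$ follows from $\Phi=(\mathcal A_\chi+1)^{-1}\Phi(a+1)$.

By (3.2), $a(\chi)\ge c\chi^4$ for real $\chi$. The meromorphic function $b=\chi^4a^{-1}$ is therefore bounded on the real axis near $0$, so it has no pole there.

For small $\chi$ and $\lambda$, the operator $\mathcal A_\chi+\Phi\Phi^\sharp-\lambda$ is invertible. Whenever $a-\lambda$ is invertible as well,
$$(\mathcal A_\chi-\lambda)^{-1}=\Phi(a-\lambda)^{-1}\Phi^\sharp+(\mathcal A_\chi+\Phi\Phi^\sharp-\lambda)^{-1}(I-\Phi\Phi^\sharp).$$
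This proves the last assertion. It also shows that $\mathcal A_\chi$ is invertible in a punctured disc about $0$. By (3.2), it is invertible on the rest of $[-\pi,\pi]$. The remaining assertion follows by compactness, choosing first $\beta$ and then $\lambda$ small. ∎

We take the same $\beta$ for all rod types. The Gelfand transform of a compactly supported functional $f$ on the cylinder is the entire function given by
$$\langle\hat f(\chi),\varphi\rangle=\langle f,\mathrm e^{\mathrm i\bar\chi y}\varphi\rangle,\qquad\varphi\in H^1_\#.$$
Let $\beta\le|\sigma|\le2\beta$ and let $\lambda\ge0$ be small. By Lemma 3.2 and Parseval's identity, $\mathcal A-\lambda$ is an isomorphism from $\mathrm e^{-\sigma y}H^1$ onto $(\mathrm e^{\sigma y}H^1)^*$. Its inverse is uniformly bounded and is given by
$$\mathcal G_\sigma f=\frac1{2\pi}\int_{-\pi+\mathrm i\sigma}^{\pi+\mathrm i\sigma}\mathrm e^{\mathrm i\chi y}(\mathcal A_\chi-\lambda)^{-1}\hat f(\chi)\,d\chi .$$
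The integrand is $2\pi$-periodic in $\chi$. Deforming the contour therefore gives
$$\mathcal G_{-2\beta}f-\mathcal G_{2\beta}f=\frac1{2\pi}\oint_{|\chi|=r}\mathrm e^{\mathrm i\chi y}\,\Phi(a-\lambda)^{-1}\Phi^\sharp\hat f\,d\chi. \tag{3.4}$$

### 3.3 Boundary layers

Fix a star $\Omega_p$. Let $V_\sigma$ be the space of fields $z$ that vanish on its clamped part and have finite norm $\|\mathrm e^{\sigma d}z\|_{H^1(\Omega_p)}$.

**Lemma 3.3.** *The operator $\mathcal A:V_\beta\to V_{-\beta}^*$ has a left inverse $S$ with $\|S\|\le C$.*

*Proof.* On each incident rod, extend $\eta z$ by zero to the whole cylinder. Apply $\mathcal G_{\pm\beta}$, with $\lambda=0$ and the sign given by the orientation, to $\mathcal A(\eta z)=\eta\mathcal Az+[\mathcal A,\eta]z$. This gives
$$\|z\|_{V_\beta}\le C\|\mathcal Az\|_{V_{-\beta}^*}+C\|z\|_{H^1(\text{core})}.$$
A chain of blocks starting at distance $R$ gives, by (3.1),
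$$\|z\|_{H^1(\text{core})}\le CR^2\big(\mathrm e^{-\beta R}\|z\|_{V_\beta}+E(z)^{1/2}\big).$$
Also $E(z)\le C\|\mathcal Az\|_{V_{-\beta}^*}\|z\|_{V_\beta}$. For a large fixed $R$, these inequalities imply $\|z\|_{V_\beta}\le C\|\mathcal Az\|_{V_{-\beta}^*}$.

Thus $\mathcal A$ is injective with closed range. Let $S$ be the orthogonal projection onto that range, followed by the inverse. ∎

On each incident rod, let $y_p$ be the coordinate of the end face. For a collection $\xi=(\xi_e)_{e\sim p}$ define
$$F_p(\chi)\xi=\sum_{e\sim p}[\mathcal A,\eta]\big(\mathrm e^{\mathrm i\chi(y-y_p)}\Phi(\chi)\xi_e\big)\in V_{-\beta}^*.$$
The matrix $a$ acts on such collections block by block. Since $a(0)=0$, we can fix $r\in(0,\beta/3)$ so small that
$$Z_p(\chi)=-\sum_{k\ge0}S^{k+1}F_p(\chi)a(\chi)^k$$
converges geometrically for $|\chi|\le3r$. Then
$$Z_p=S(Z_pa-F_p). \tag{3.5}$$
In particular, the Taylor coefficients of $Z_p$ are found successively from static problems on the star.

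Define the *junction defect*
$$\Delta_p=F_p+\mathcal AZ_p-Z_pa.$$
By Cauchy's estimates, the $j$-th Taylor coefficients of $\Phi,a,F_p,Z_p,\Delta_p$ have norms at most $C(2r)^{-j}$.

For collections $v$ of polynomials of degree less than $m$, we have
$$\mathcal AT_pv=T_p\,a(D)v+\Delta_p(D)v(p)\qquad\text{on }\Omega_p. \tag{3.6}$$
Indeed, with the untruncated $\Phi$ and $Z_p$, this identity holds for $v=\mathrm e^{\mathrm i\chi(y-y_p)}\xi$ by the definitions. Comparing Taylor coefficients in $\chi$ gives (3.6).

## 4 Asymptotic analysis of the low-frequency modes

Fix $\lambda_*\in(0,1)$ so small that Lemmas 3.1 and 3.2 apply on $[0,\lambda_*]$ and
$$\lambda_*\max_{|\chi|=r}|a(\chi)^{-1}|\le\tfrac12,\qquad\lambda_*\|S\|_{V_\beta\to V_\beta}\le\tfrac12.$$
Let $T^\infty$ be the operator $T$ of (2.2) with the full series $\Phi$ and $Z_p$.

**Proposition 4.1.** *There is a linear map $J$ assigning to each $u\in H_{\lambda_*}$ a collection $v=Ju$ of entire $\mathbb C^4$-valued functions, one for each rod. It satisfies $a(D)Ju=J\mathcal Au$ and*
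$$\|v^{(j)}\|_{L^2}\le C^{k+1}r^j\|\mathcal A^ku\|\qquad(j\ge4k\ge0), \tag{4.1}$$
$$\|u-T^\infty v\|_{H^1(\Omega)}+\sum_p\|\Delta_p(D)v(p)\|_{V_{-\beta}^*}\le\mathrm e^{-cL}\|\mathcal Au\|. \tag{4.2}$$
*The norm in (4.1) is taken over all the intervals $I_e$.*

*Proof.* **1) Definition of $J$.** Let $\mathcal Au=\lambda u$ with $\lambda\le\lambda_*$, and consider a rod $\omega\times(s_0,s_1+1)$. For $s\in[s_0,s_1]$, let $\eta_s$ increase linearly from $0$ to $1$ on $[s,s+1]$ and be constant on either side. Put $f_s[u]=[\mathcal A,\eta_s]u$. On the whole cylinder,
$$(\mathcal A-\lambda)\big((\eta_s-\eta_{s'})u\big)=f_s[u]-f_{s'}[u]. \tag{4.3}$$
Define
$$v(y)=\frac1{2\pi}\oint_{|\chi|=r}\mathrm e^{\mathrm i\chi y}(a-\lambda)^{-1}\Phi^\sharp\,\widehat{f_s[u]}\,d\chi. \tag{4.4}$$

By (4.3) and (3.3), changing $s$ changes the integrand by a function holomorphic in the disc. Hence $v$ is independent of $s$. Cauchy's theorem also gives $a(D)v=\lambda v$. We set $Ju=v$ and extend $J$ linearly.

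**2) Derivatives.** Expand $(a-\lambda)^{-1}$ in powers of $\lambda$ in (4.4). For every $u\in H_{\lambda_*}$ and every matrix function $h$ holomorphic near $|\chi|\le r$,
$$h(D)Ju(y)=\sum_{l\ge0}\frac1{2\pi}\oint_{|\chi|=r}\mathrm e^{\mathrm i\chi y}\,h\,a^{-l-1}\Phi^\sharp\,\widehat{f_s[\mathcal A^lu]}\,d\chi.$$
For $y\in[s,s+1]$, the $l$-th term is bounded by
$$C\max_{|\chi|=r}|h|\;(2\lambda_*)^{-l}\,\|\mathcal A^lu\|_{H^1(\omega\times(s,s+1))}.$$
We may choose $s$ separately for each cell. Since $\|\mathcal A^lu\|_{H^1}\le C\lambda_*^l\|u\|$, summation gives
$$\|h(D)Ju\|_{L^2}\le C\max_{|\chi|=r}|h|\;\|u\|.$$
By (3.3), $D^jJu=D^{j-4k}b(D)^kJ\mathcal A^ku$. This proves (4.1).

**3) Boundary layers.** Let $u$ again be an eigenfunction. By (4.3) and (3.4),
$$(\eta_{s_0}-\eta_{s_1})u=\Phi(D)v+\mathcal G_{2\beta}f_{s_0}[u]-\mathcal G_{-2\beta}f_{s_1}[u].$$
Thus, on a cell at distance $d$ from the nearer end,
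$$\|u-\Phi(D)v\|_{H^1(\text{cell})}\le C\mathrm e^{-2\beta d}\|u\|. \tag{4.5}$$

Regard $z=\zeta_p(u-\eta\Phi(D)v)$ as a field on $\Omega_p$. It satisfies
$$(\mathcal A-\lambda)z=-F_p(D)v(p)+g,\qquad g=[\mathcal A,\zeta_p](u-\Phi(D)v).$$
The functional $g$ is supported in the cells at distance $L/3$. Hence (4.5) gives $\|g\|_{V_{-\beta}^*}\le C\mathrm e^{-\beta L/3}\|u\|$.

Put $z'=Z_p(D)v(p)$. By Lemma 3.3 and (3.5),
$$z=S\big(\lambda z-F_p(D)v(p)+g\big),\qquad z'=S\big(\lambda z'-F_p(D)v(p)\big).$$
Subtracting gives $\|z-z'\|_{V_\beta}\le C\mathrm e^{-\beta L/3}\|u\|$. Moreover,
$$\Delta_p(D)v(p)=(\mathcal A-\lambda)(z'-z)+g.$$

Together with (4.5) and the decay of $z'$, this bounds the left side of (4.2) by $C\ell\,\mathrm e^{-cL}\|u\|$ for each eigenfunction. Since $\dim H_{\lambda_*}\le C\ell$ and $\lambda_1\ge c\ell^{-4}$, estimate (4.2) follows for all $u\in H_{\lambda_*}$. ∎

## 5 Analysis of the homogenised forms

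Write $\|v\|_{3m}$ for the Sobolev norm of $\mathfrak h$, and put
$$|v|_m^2=\sum_{j=m}^{3m}\|v^{(j)}\|_{L^2}^2,$$
so that $P(v)=K^{2m}|v|_m^2$. Until the end of Section 6.1, the constants $C,c$ are independent of $K$.

### 5.1 Averaging

**Lemma 5.1.** *Let $Q$ be $M$ or $E$. The limit (2.3) exists. It is a Hermitian form in the derivatives at $p$, with coefficients bounded by $C^m$, and*
$$Q_p(v,w)=\lim_{s\downarrow0}\Big\{Q\big(T_pv,T_p(\mathrm e^{-sd}w)\big)-\sum_{e\sim p}\int\bar q[v,\mathrm e^{-sd}w]\,dy\Big\}. \tag{5.1}$$
*For every $v\in\mathfrak h$,*
$$|Q^{\rm hom}(v)-Q(Tv)|\le C^m|v|_m\|v\|_{3m}+\mathrm e^{-cL}\|v\|_{3m}^2. \tag{5.2}$$

*Proof.* Extend $\Phi^m(D)v$ by zero to the junctions, and take all integrals separately over rods and junctions. Then
$$Tv=\Phi^m(D)v+\sum_p\zeta_pW_pv,\qquad W_pv=(\eta-1)\Phi^m(D)v+Z_p^m(D)v(p).$$
The same formula, without $\zeta_p$, holds on a star. The difference between $Q(Tv,Tw)$ and the integral of $\bar q[v,w]$ therefore has two parts. The *oscillating part* is the integral of $(q-\bar q)[v,w]$. The *layer part* consists of the terms containing $W_p$.

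**1) Oscillating part.** Let $\alpha_0$ be an entry of $q_{jk}-\bar q_{jk}$, so that $\|\alpha_0\|_{L^1(0,1)}\le C^m$. Let $\alpha_l$ be the periodic primitive of $\alpha_{l-1}$ with mean zero. Then $|\alpha_l|\le C^m$ for all $l\ge1$.

Let $\Theta$ be the corresponding product of components of $v^{(j)}$ and $\overline{w^{(k)}}$. Integration by parts gives
$$\int_I\alpha_0\Theta=\sum_{l=1}^{2m}(-1)^{l-1}\big[\alpha_l\Theta^{(l-1)}\big]_{\partial I}+\int_I\alpha_{2m}\Theta^{(2m)}. \tag{5.3}$$

First let $v,w$ be polynomials of degree less than $m$, and apply (5.3) to $\mathrm e^{-sd}\Theta$ on a half-line. Since $\deg\Theta\le2m-2$, the last integral is $O(s)$. The oscillating part of (2.3) therefore converges to the boundary terms of (5.3) at $p$. In (5.1), the additional terms come from differentiating $\mathrm e^{-sd}$. They are convergent integrals of the same kind multiplied by positive powers of $s$, so they tend to zero.

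Now take $w=v\in\mathfrak h$ and $I=I_e$. In every term of $\Theta^{(2m)}$, both derivatives have order at most $3m$, and at least one has order at least $m$. The last integral in (5.3) is thus at most $C^m|v|_m\|v\|_{3m}$.

Replacing $v$ by $\tau_pv$ in the boundary terms removes only products containing a derivative of order between $m$ and $3m-1$. By the trace inequality, these obey the same bound.

**2) Layer part.** For $k\le m$ we have $d^k/k!\le C^m\mathrm e^{\beta d/2}$. Taylor's formula then gives, in the $H^1$ norm of a cell at distance $d$,
$$\|W_pv\|\le C^m\mathrm e^{-\beta d}\|v\|_{3m},\qquad\|\Phi^m(D)\tau_pv\|\le C^m\mathrm e^{\beta d/2}\|v\|_{3m},$$
$$\|\Phi^m(D)(v-\tau_pv)\|\le C^m\mathrm e^{\beta d/2}|v|_m .$$
The first bound also holds on $G_p$. For polynomials, the layer part is therefore absolutely integrable on the star. It has the same limit in (2.3) and (5.1), with the stated bound on its coefficients.

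On the frame, note that $Z_p^m(D)(v-\tau_pv)(p)=0$. Replacing $v$ by $\tau_pv$ thus changes the layer part by at most $C^m|v|_m\|v\|_{3m}$. Removing $\zeta_p$ afterwards costs at most $C^m\mathrm e^{-cL}\|v\|_{3m}^2$. This proves (5.2). ∎

### 5.2 Recovery of the one-dimensional field

**Lemma 5.2.** *For all $v\in\mathfrak h$,*
$$\|v\|_{3m}\le C^m\big(\|Tv\|+|v|_m\big). \tag{5.4}$$

*Proof.* For a field $u$ on a cylinder, let $N_s(u)\in\mathbb C^4$ consist of its $M$-inner products with the columns of $\Phi(0)$ over the cell $\omega\times(s,s+1)$. For integers $l$,
$$N_{s+l}\big(\mathrm e^{\mathrm i\chi y}\Phi(\chi)\xi\big)=\mathrm e^{\mathrm i\chi(s+l)}k_s(\chi)\xi.$$
Here $k_s$ is holomorphic and bounded near $0$, uniformly in $s$, and $k_s(0)=I$.

Using $\mathrm e^{\mathrm i\chi}-1$ as a local coordinate, expand
$$\chi^jk_s(\chi)^{-1}=\sum_{l\ge0}g_{jl}\,(\mathrm e^{\mathrm i\chi}-1)^l,\qquad|g_{jl}|\le C^{l+1}.$$
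Let $\partial_+$ be the forward difference of unit step in $s$. Comparing Taylor coefficients of order less than $m$ gives, for every polynomial $w$ of degree less than $m$,
$$D^jw(s)=\sum_{l<m}g_{jl}\,\partial_+^lN_s\big(\Phi^m(D)w\big).$$

Apply this to the Taylor polynomial of $v$ at $s$. Estimating the Taylor remainder by means of $m^k/k!\le\mathrm e^m$, we obtain
$$\sum_{j<m}|v^{(j)}(s)|\le C^m\Big(\|\Phi^m(D)v\|_{L^2(\omega\times I)}+\|v^{(m)}\|_{L^2(I)}\Big) \tag{5.5}$$
for $I=(s,s+m)$. By reflection, the same holds for $I=(s-m,s)$.

It remains to separate the boundary layers from $Tv$. Put $j_p=\sum_{j<m}|v^{(j)}(p)|$, and let $R\ge1$ satisfy $(R+1)m\le L/3$. On each incident rod, apply (5.5) on the interval $Rm<d<(R+1)m$. There,
$$\Phi^m(D)v=Tv-Z_p^m(D)v(p),$$
and the last term has norm at most $C^m\mathrm e^{-\beta Rm}j_p$. Taylor expansion back to the end face gives
$$j_p\le(CR)^m\big(\|Tv\|+|v|_m+\mathrm e^{-\beta Rm}j_p\big).$$
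Here $C$ is independent of $R$, and the norms are taken over the incident rods.

Fix $R$ so that $CR\,\mathrm e^{-\beta R}\le1/2$. The condition $(R+1)m\le L/3$ holds if $c_0$ is small. We can then absorb the last term. Consequently the fields $\zeta_pW_pv$, and hence $\Phi^m(D)v$, are bounded in $L^2$ by the right side of (5.4). Squaring (5.5) and integrating in $s$ completes the proof. ∎

### 5.3 Consistency of the junction conditions

**Lemma 5.3.** *For $u\in H_{\lambda_*}$ and $w\in\mathfrak h$,*
$$|E^{\rm hom}(Ju,w)-M^{\rm hom}(J\mathcal Au,w)|\le\big(C^m\|\mathcal A^{n+1}u\|+\mathrm e^{-cL}\|\mathcal Au\|\big)\|w\|_{3m}.$$

*Proof.* The symbols of the averaged densities of $E$ and $M$ are $(\Phi^m)^\sharp\mathcal A_\chi\Phi^m$ and $(\Phi^m)^\sharp\Phi^m$. Moving all derivatives off $w$ gives
$$E^{\rm hom}(v,w)-M^{\rm hom}(a(D)v,w)=\sum_e\int_{I_e}h(D)v\cdot\bar w+\sum_p\mathcal R_p(v,\tau_pw). \tag{5.6}$$
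Here $h=(\Phi^m)^\sharp(\mathcal A_\chi\Phi^m-\Phi^ma)$, and
$$\mathcal R_p(v,w)=\sum_{j\ge0}\sum_{k<m}c_{jk}\,v^{(j)}(p)\cdot\overline{w^{(k)}(p)}.$$
The coefficients satisfy $|h_j|+|c_{jk}|\le C^m(2r)^{-j}$. By (3.3), $h_j=0$ for $j<m$.

We claim that, for polynomials $v,w$ of degree less than $m$ on the star,
$$\mathcal R_p(v,w)=\langle\Delta_p(D)v(p),T_pw\rangle. \tag{5.7}$$
To see this, put $w_s=\mathrm e^{-sd}w$ and test (3.6) with $T_pw_s$:
$$E(T_pv,T_pw_s)-M(T_pa(D)v,T_pw_s)=\langle\Delta_p(D)v(p),T_pw_s\rangle.$$
As $s\downarrow0$, the right side tends to that of (5.7).

On the left, use (5.1) and integrate the averaged densities by parts. The interior term vanishes because $h(D)v=0$. The remaining boundary terms, together with the two junction forms, converge to $\mathcal R_p(v,w)$. This proves (5.7).

The right side of (5.7) is a series in the derivatives of $v$ at $p$ with the same coefficient bounds as $\mathcal R_p$. By (5.7), the two series agree for $j<m$.

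Now take $v=Ju$. Then (5.6) equals
$$\sum_p\langle\Delta_p(D)v(p),T_p\tau_pw\rangle$$
up to an error at most
$$C^m\sum_{j\ge m}(2r)^{-j}\|v^{(j)}\|_{H^1}\,\|w\|_{3m}.$$
We bound the first expression by (4.2), and the error by (4.1) with $k=n+1$. ∎

### 5.4 Choice of the stabilisation

For a large constant $C_1$ and a small constant $c_1$, put
$$\Lambda=K^{-9},\qquad\delta(\lambda)=(C_1K^8\lambda)^n+\mathrm e^{-c_1L},\qquad\vartheta(\lambda)=\lambda\,\delta(\lambda).$$
We write $o(1)$ for a quantity that can be made arbitrarily small, uniformly in $n$, by taking first $K$ and then $L$ large. Thus $\delta(\Lambda)$ and $\vartheta'(\Lambda)$ are $o(1)$. We assume $\Lambda\le\lambda_*$ and restrict $J$ to $H_\Lambda$.

**Proposition 5.4.** *For large $K$ and $L$, the form $\mathfrak m$ is an equivalent inner product on $\mathfrak h$. Its norm $\|\cdot\|$ satisfies*
$$\tfrac12\|w\|^2\le\|Tw\|^2+P(w)\le2\|w\|^2,\qquad\|Tw\|_{H^1}\le C^m\|w\|, \tag{5.8}$$
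$$\big|\|Tw\|^2-\|w\|^2\big|\le C\big(P(w)^{1/2}+\mathrm e^{-c_1L}\|w\|\big)\|w\|. \tag{5.9}$$
*For $u\in H_\Lambda$,*
$$\|\mathcal BJu-J\mathcal Au\|+\|TJu-u\|_{H^1}+\|TJu-u\|+P(Ju)^{1/2}\le\|\vartheta(\mathcal A)u\|. \tag{5.10}$$
*Finally,*
$$\mathcal B\ge-\Lambda/4,\qquad\mathfrak a(w)\ge\tfrac12\Lambda\|w\|^2\quad\text{if }w\perp JH_\Lambda. \tag{5.11}$$

*Proof.* Put $[w]^2=\|Tw\|^2+P(w)$. Lemma 5.2 gives $\|w\|_{3m}\le C^m[w]$. Lemma 5.1 then gives
$$|Q^{\rm hom}(w)-Q(Tw)|\le(C/K)^mP(w)^{1/2}[w]+\mathrm e^{-cL}[w]^2. \tag{5.12}$$
In particular $\mathfrak m(w)=(1+o(1))[w]^2$. Since $\|Tw\|_{H^1}\le C^m\|w\|_{3m}$, the first assertion, (5.8) and (5.9) follow. The form $\mathfrak a$ is bounded and Hermitian, so $\mathcal B$ is bounded and self-adjoint.

By (4.1) and the bounds on the Taylor coefficients,
$$|Ju|_m+\|(T^\infty-T)Ju\|_{H^1}\le C^m\|\mathcal A^{n+1}u\|.$$
The contribution of $P$ to $\mathfrak m(\mathcal BJu-J\mathcal Au,w)$ is $P(Ju-J\mathcal Au,w)$. By (5.8), it is at most $(CK)^m\|\mathcal A^{n+1}u\|\|w\|$ in modulus. Together with (4.2) and Lemma 5.3, these estimates bound the left side of (5.10) by
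$$(CK)^m\|\mathcal A^{n+1}u\|+\mathrm e^{-cL}\|\mathcal Au\|.$$
Since $m\le8n$, this proves (5.10).

Next, $m\ge8$, so $(C/K)^{2m}\le(C/K)^{16}=o(1)\Lambda$. By (5.12) and Young's inequality,
$$\mathfrak a(w)\ge E(Tw)+\tfrac12P(w)-o(1)\Lambda[w]^2. \tag{5.13}$$
This gives the first bound in (5.11).

Let $w\perp JH_\Lambda$, and let $u$ be the orthogonal projection of $Tw$ onto $H_\Lambda$. Polarising $\mathfrak m(w)=(1+o(1))[w]^2$ and using (5.10), we find
$$\|u\|^2=M(Tw,u)=\mathfrak m(w,Ju)+o(1)[w]\|u\|=o(1)[w]\|u\|.$$
The field $Tw$ belongs to the form domain of $\mathcal A$. Hence
$$E(Tw)\ge\Lambda\big(\|Tw\|^2-\|u\|^2\big)\ge\Lambda\|Tw\|^2-o(1)\Lambda[w]^2.$$
Substitution in (5.13) gives the second bound. ∎

By (5.8)–(5.10), $J$ is almost isometric:
$$\big|\|Ju\|^2-\|u\|^2\big|\le C\delta(\mu)\|u\|^2,\qquad u\in H_\mu,\quad\mu\le\Lambda. \tag{5.14}$$

## 6 Operator-norm estimates

### 6.1 Low-frequency modes of the model

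Let $U=(J^*J)^{-1}J^*:\mathfrak h\to H_\Lambda$. Then $UJ=I$. By (5.14), both $U$ and $(J^*J)^{-1}$ have norm at most $2$. Let $\mathfrak h_\mu$ be the spectral subspace of $\mathcal B$ for $[-\mu,\mu]$.

**Lemma 6.1.** *For $0\le\mu\le\Lambda/4$ and $w\in\mathfrak h_\mu$,*
$$\|\mathcal AUw-U\mathcal Bw\|\le12\,\mu\,\delta(\mu)\|w\|, \tag{6.1}$$
$$\big|\|Uw\|^2-\|w\|^2\big|\le C\delta(\mu)\|w\|^2,\qquad\|Tw-Uw\|_{H^1}\le C^m\delta(\mu)\|w\|. \tag{6.2}$$

*Proof.* Put $X=\mathcal BJ-J\mathcal A$. Let $Y=I-JU$, which is the orthogonal projection onto $(JH_\Lambda)^\perp$. Denote by $\|\cdot\|_\mu$ the norm of an operator restricted to $\mathfrak h_\mu$, and set $x=\|\vartheta(\mathcal A)U\|_\mu$. By (5.10),
$$\|XU\|_\mu\le x,\qquad\|X\|\le\vartheta(\Lambda).$$

Apply $Y$ and $U$ to the identity $\mathcal B=J\mathcal AU+XU+\mathcal BY$. Since $J^*\mathcal BY=X^*Y$, we obtain
$$Y\mathcal BY=Y\mathcal B-YXU,\qquad U\mathcal B-\mathcal AU=UXU+(J^*J)^{-1}X^*Y.$$
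The first identity and (5.11) give $\frac12\Lambda\|Y\|_\mu\le\mu\|Y\|_\mu+x$. Thus $\|Y\|_\mu\le4x/\Lambda$. The second identity then gives
$$\|\mathcal AU-U\mathcal B\|_\mu\le2x+8\delta(\Lambda)x\le3x.$$

By telescoping, $\|\mathcal A^kU-U\mathcal B^k\|_\mu\le3k\Lambda^{k-1}x$. The polynomial $\vartheta$ has non-negative coefficients, so
$$x\le\|U\vartheta(\mathcal B)\|_\mu+3\vartheta'(\Lambda)x\le2\vartheta(\mu)+\tfrac12x.$$
Hence $x\le4\vartheta(\mu)$. This proves (6.1), and also $\|Y\|_\mu\le4\delta(\mu)$.

Now write $w=JUw+Yw$. By (5.8) and (5.10),
$$P(w)^{1/2}+\|Tw-Uw\|\le C\delta(\mu)\|w\|,$$
and the second estimate in (6.2) holds. The first follows from (5.9). ∎

We now fix $K$ so large that all the above smallness requirements hold for large $L$. We also require $C\delta(\Lambda)<1/2$ for the finitely many constants $C$, independent of $K$, that occur in the next proof. Put $\Lambda_0=\Lambda/8$. With new constants,
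$$C^m\delta(2\lambda)\le(C'\lambda)^n+\mathrm e^{-cL}. \tag{6.3}$$

### 6.2 Positivity and eigenvalues

*Proof of Theorem 2.1.* By (6.2), $U$ is injective on $\mathfrak h_{\Lambda/4}$, so this space is finite-dimensional. By (5.11), it contains the whole non-positive spectral subspace of $\mathcal B$.

Suppose that $\mathcal Bw=-\mu w$ with $\mu\ge0$ and $\|w\|=1$. By (6.1),
$$(\lambda_1+\mu)\|Uw\|\le\|(\mathcal A+\mu)Uw\|\le12\mu\,\delta(\mu).$$
This is impossible, because $\lambda_1>0$, $\|Uw\|\ge1/2$ and $12\delta(\mu)<1/2$. Thus $\mathcal B$ is positive definite.

Let $\lambda_k\le\Lambda_0$. For $u$ in the span of the first $k$ eigenfunctions of $\mathcal A$, (5.10) and (5.14) give
$$\mathfrak a(Ju)\le\big(\|J\mathcal Au\|+\vartheta(\lambda_k)\|u\|\big)\|Ju\|\le\lambda_k\big(1+C\delta(\lambda_k)\big)\|Ju\|^2.$$
By the min–max principle, $\mu_k$ exists and
$$\mu_k\le\lambda_k\big(1+C\delta(\lambda_k)\big)<2\lambda_k.$$

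Apply the same argument to $U$ on the span of the first $k$ eigenvectors of $\mathcal B$, using Lemma 6.1. It gives $\lambda_k\le\mu_k(1+C\delta(2\lambda_k))$. Together with (6.3), these two bounds prove (2.5). ∎

### 6.3 Time evolution

*Proof of Theorem 2.2.* We may assume $\|\psi\|_{C^2}=1$. Put $\mu=2\kappa^2$ and $f(s)=\mathrm e^{\mathrm its}\psi(s/\kappa)$. Let $\Pi$ be the orthogonal projection onto $\mathfrak h_\mu$, and set $V=U\Pi$.

**1) Intertwining.** Let $\Pi_j$ be the spectral projection of $\mathcal B$ for $(2^{-j-1}\mu,2^{-j}\mu]$. The operator $X_j=(\sqrt{\mathcal A}\,U-U\sqrt{\mathcal B})\Pi_j$ satisfies
$$\sqrt{\mathcal A}\,X_j+X_j\sqrt{\mathcal B}=(\mathcal AU-U\mathcal B)\Pi_j.$$
Therefore
$$X_j=\int_0^\infty\mathrm e^{-s\sqrt{\mathcal A}}(\mathcal AU-U\mathcal B)\Pi_j\,\mathrm e^{-s\sqrt{\mathcal B}}\,ds.$$
By (6.1), $\|X_j\|\le C2^{-j/2}\kappa\,\delta(\mu)$. Summing over $j\ge0$ and using Duhamel's formula, we obtain
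$$\big\|\mathrm e^{\mathrm i\tau\sqrt{\mathcal A}}V-V\mathrm e^{\mathrm i\tau\sqrt{\mathcal B}}\big\|\le C\kappa|\tau|\,\delta(\mu).$$

Write $\psi(s)=\int\check\psi(\tau)\mathrm e^{\mathrm i\tau s}d\tau$. The Cauchy–Schwarz inequality gives $\int(1+|\tau|)|\check\psi|\le C\|\psi\|_{H^2}\le C$. Hence
$$\big\|f(\sqrt{\mathcal A})V-Vf(\sqrt{\mathcal B})\big\|\le C(1+\kappa|t|)\,\delta(\mu). \tag{6.4}$$

**2) Completeness.** Let $X'$ be the restriction of $(I-\Pi)J$ to $H_{\mu/2}$. By (5.10),
$$\mu\|X'\|\le\|\mathcal BX'\|\le\|X'\mathcal A\|+\vartheta(\mu)\le\tfrac12\mu\|X'\|+\vartheta(\mu).$$
Thus $\|X'\|\le2\delta(\mu)$. Since $UJ=I$, it follows that
$$\|u-VJu\|\le C\delta(\mu)\|u\|,\qquad u\in H_{\mu/2}.$$

By (6.2), $\|V^*V-\Pi\|\le C\delta(\mu)$, and so $\|VV^*V-V\|\le C\delta(\mu)$. Therefore $I-VV^*$ has norm at most $C\delta(\mu)$ on $H_{\mu/2}$. The operator $f(\sqrt{\mathcal A})$ vanishes on the orthogonal complement of this space. Taking adjoints gives
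$$\big\|f(\sqrt{\mathcal A})(I-VV^*)\big\|\le C\delta(\mu). \tag{6.5}$$

**3) Conclusion.** By (6.4) and (6.5),
$$\big\|f(\sqrt{\mathcal A})-Vf(\sqrt{\mathcal B})V^*\big\|\le C(1+\kappa|t|)\,\delta(\mu).$$
This operator takes values in $H_\Lambda$, where the $H^1$ and $L^2$ norms are equivalent by Lemma 3.1. The estimate therefore holds from $L^2$ to $H^1$.

Finally,
$$Tf(\sqrt{\mathcal B})T^*-Vf(\sqrt{\mathcal B})V^*=(T\Pi-V)f(\sqrt{\mathcal B})T^*+Vf(\sqrt{\mathcal B})(T\Pi-V)^*.$$
By (6.2) and (5.8), this has $L^2\to H^1$ norm at most $C^m\delta(\mu)$. Now (2.6) follows from (6.3). ∎

### 6.4 Proofs of the corollaries

*Proof of Corollary 2.3.* On one rod, consider the fields $(\varphi(y),0,-x_1\varphi'(y))$, where $x_1$ is a transverse coordinate. Their only non-zero strain component is $-x_1\varphi''$. Taking $k$ bump functions $\varphi$ with disjoint supports of length $L/k$ shows that $\lambda_k\le C(k\varepsilon)^4$.

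For small $c'$, the quantities $C\lambda_k$ in (2.5) and $C\kappa^2$ in (2.6) are thus at most $1/\mathrm e$. Their $n$-th powers are at most $\mathrm e^{1-c_0/\varepsilon}$. Both assertions follow after decreasing $c'$. ∎

*Proof of Corollary 2.4.* Put $\kappa=\varepsilon^{(\gamma+2)/2}$, and let $j_*$ be the largest integer with $2^{j_*}\kappa\le\sqrt{\Lambda_0}$. A dyadic partition of unity gives
$$\psi=\sum_{j=0}^{j_*}\psi_j(2^{-j}\,\cdot)+\psi_*.$$
Here $\psi_j$ is supported in $[-1,1]$, $\|\psi_j\|_{C^2}\le C_n2^{-(2n+2)j}$, and $|\psi_*|\le C_n\kappa^{2n+2}$.

Apply (2.6) to $\psi_j$, with frequency $2^j\kappa$ and time $t/\kappa$. For $\psi_*$, use $\|T\|\le\sqrt2$. The total error is at most
$$C_n\sum_{j=0}^{j_*}2^{-(2n+2)j}(1+2^j|t|)\big(4^{jn}\kappa^{2n}+\mathrm e^{-c/\varepsilon}\big)+C_n\kappa^{2n+2}\le C_{n,\gamma}(1+|t|)\kappa^{2n}.\qquad∎$$

*Proof of Corollary 2.5.* On the line, the symbol of $\mathfrak a$ is non-negative. The symbol of $\mathfrak m$ is
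$$(\Phi^m)^\sharp\Phi^m+K^{2m}\sum_{j=m}^{3m}\chi^{2j}\ge c_n(1+\chi^{6m}).$$
So $\mathcal B$ is well defined, bounded and non-negative.

Consider the frames $\omega\times(-L/2-1,L/2+1)$, with $L$ an even integer. Their junctions are the two end cells, clamped on the outer faces. Mark their operators by a subscript $L$, and extend fields by zero.

For $z>0$ and compactly supported $f$, the functions $v_L=(\mathcal B_L+z)^{-1}T_L^*f$ are bounded in $H^{3m}$, uniformly in $L$, by (5.4) and (5.8). Testing with compactly supported functions shows that every local weak limit is $(\mathcal B+z)^{-1}T^*f$. On each compact set, $T_Lv_L=\Phi^m(D)v_L$ for large $L$. Hence
$$T_L(\mathcal B_L+z)^{-1}T_L^*\to T(\mathcal B+z)^{-1}T^*$$
in the weak operator topology. The same argument, with Korn's inequality, gives $(\mathcal A_L+z)^{-1}\to(\mathcal A+z)^{-1}$ weakly.

The functions $(\lambda+z)^{-1}$, $z>0$, span a dense subspace of $C_0[0,\infty)$. Both convergences therefore extend to all functions in this space. Since the operator norm is weakly lower semicontinuous, we may let $L\to\infty$ in (2.6). ∎
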